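\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\grad}{\nabla}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sa}{\mathsf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\mor}[2]{\langle\!\langle #1\rangle\!\rangle_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\title{Well-posedness of a quasi-variational thermoelastic contact problem\\ without non-degeneracy assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alphonse, Rautenberg and Rodrigues solved their quasistatic thermoforming model for a constant elastic coefficient and a large load, and left open the removal of either restriction. We remove both, on any bounded Lipschitz domain. Our solutions obey Barber's contact law: the heat exchange is complete where the contact pressure is positive and vanishes where there is a gap. When the membrane is at least as hot as the mould, we prove existence and, for somewhat more regular data, uniqueness and Lipschitz dependence on the data. This gives a necessary and sufficient condition for the exchange to be complete on the whole contact set. For temperatures in arbitrary order, we prove existence under a relaxed law, and unique solvability of the original model for large loads that may change sign. Counterexamples show that both existence and uniqueness under Barber's law can fail when the mould is the hotter body. The stationary model is treated as well.
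\end{abstract}

\tableofcontents

\section{Introduction}
This paper is concerned with the thermoforming model of Alphonse, Rautenberg and Rodrigues \cite{ARR}. A membrane with displacement $u$ and temperature $\theta_1$ is pushed by a force $f$ against a mould with displacement $\Phi$ and temperature $\theta_2$. The two bodies exchange heat where they touch. The exchange deforms the mould and changes the stiffness of the membrane, so the obstacle and the elastic operator both depend on the unknown contact set.

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain. We assume throughout that $\kappa_i,c_i,\alpha>0$, $b_i\ge0$ and
\[
a\in C^1(\mathbb R),\qquad 0<\lambda_1\le a\le\lambda_2,\qquad a'\text{ is bounded}.
\]
With $\delta:=\theta_1-\theta_2$ and $A_\theta u:=-\grad\cdot(a(\theta_1)\grad u)$, the \emph{stationary problem} is
\begin{subequations}\label{eq:S}
\begin{align}
-\kappa_i\Delta\theta_i+c_i\theta_i&=h_i+(-1)^ib_i\delta\chi &&\text{in }\Omega, &\partial_n\theta_i&=0\ \text{ on }\partial\Omega\quad(i=1,2),\label{eq:S1}\\
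-\Delta\Phi&=\alpha\delta\chi+g &&\text{in }\Omega, &\Phi&=0\ \text{ on }\partial\Omega,\label{eq:S2}\\
u\le\Phi,\quad A_\theta u&\le f,\quad (A_\theta u-f)(u-\Phi)=0 &&\text{in }\Omega, &u&=0\ \text{ on }\partial\Omega.\label{eq:S3}
\end{align}
\end{subequations}
In the \emph{quasistatic problem}, \eqref{eq:S2} and \eqref{eq:S3} hold for a.e.\ $t\in(0,T)$, and \eqref{eq:S1} is replaced by
\begin{equation}\label{eq:Q}
\partial_t\theta_i-\kappa_i\Delta\theta_i+c_i\theta_i=h_i+(-1)^ib_i\delta\chi\ \text{ in }Q:=(0,T)\times\Omega,\qquad \partial_n\theta_i=0,\qquad\theta_i(0)=\theta_{i0}.
\end{equation}
As in \cite{ARR}, a solution is called \emph{regular} if $\chi=\chi_{\{u=\Phi\}}$, which is the original model, and \emph{weak} if $0\le\chi\le\chi_{\{u=\Phi\}}$.

The existence theorem \cite[Theorem 3.1]{ARR} for the quasistatic problem has four structural hypotheses: $a$ is constant, $f-ag$ is large (non-degeneracy), $|b_1-b_2|$ is small relative to the $c_i$, and
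\begin{equation}\label{eq:order}
\frac{c_2}{\kappa_2}\ge\frac{c_1}{\kappa_1},\quad \frac{h_1}{\kappa_1}\ge\frac{h_2}{\kappa_2}\ge0,\qquad\text{and in the quasistatic case also}\quad \kappa_1=\kappa_2,\quad\theta_{10}\ge\theta_{20}\ge0.
\end{equation}
The role of \eqref{eq:order} is to keep the membrane at least as hot as the mould. Existence for non-constant $a$ and existence without non-degeneracy are posed as open problems in \cite[\S1, \S3.9]{ARR}.

Two observations show what an answer has to provide. First, weak solutions are too permissive: the choice $\chi\equiv0$ decouples the system and always yields one. Second, the hypotheses of the theorems on regular solutions in \cite{ARR} all imply $f-A_\theta\Phi>0$ a.e. Then $u=\Phi$ is the solution of \eqref{eq:S3}, so the contact set is all of $\Omega$ and there is no free boundary. Without such a hypothesis, however, regular solutions need not exist (see \S\ref{sec:examples}).

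We therefore work with an intermediate notion. In terms of the contact pressure $P:=f-A_\theta u$, we require
\begin{equation}\label{eq:barber}
\chi_{\{P>0\}}\le\chi\le\chi_{\{u=\Phi\}}.
\end{equation}
Thus the exchange may be partial only where the bodies touch without pressing on each other. This is the imperfect contact law of Barber \cite{Barber}, and we call weak solutions that satisfy it \emph{Barber solutions}. Every regular solution is a Barber solution. Our results for the quasistatic problem are as follows.
\begin{enumerate}[(i)]
\item Of the four hypotheses above, \eqref{eq:order} alone gives a Barber solution, and so does constancy of $a$ alone. With none of the four, there is a weak solution with $\chi=1$ wherever $P$ exceeds a multiple of $(\theta_2-\theta_1)^+$ (Theorem \ref{thm:Qex}).
\item Under \eqref{eq:order} and some more regularity of the data, the Barber solution is unique and depends on the data in a Lipschitz way. This determines exactly when a regular solution exists (Theorem \ref{thm:Quniq}).
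\item Without \eqref{eq:order}, in a $C^2$ domain and for sufficiently regular data, there is a unique regular solution if $|f|$ is large. The load may change sign, so free boundaries are allowed (Theorem \ref{thm:Qreg}).
\item Condition \eqref{eq:order} cannot simply be deleted: there may be no Barber solution (Theorem \ref{thm:none}) or uncountably many regular ones (\S\ref{sec:examples}).
\end{enumerate}
Under the hypotheses of \cite[Theorem 3.1]{ARR} one has $P>0$ a.e., so (i) contains that theorem.

The proofs use the unknown $\mu:=P/a(\theta_1)+\alpha\delta\chi$. For $\delta\ge0$, the law \eqref{eq:barber} turns into the Lipschitz relation $\alpha\delta\chi=\min(\alpha\delta,\mu)$, together with complementarity between $\mu$ and the gap. The main step is an $L^1$ stability estimate for the mechanical problem at frozen temperature, which needs neither non-degeneracy nor smallness of $\grad a(\theta_1)$ (Proposition \ref{prop:key}). It makes the mechanical state a continuous function of the temperatures. In this way we avoid the time-dependent subsequences that obstruct the limit in \cite[\S3.9]{ARR}.

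\paragraph{Related work.}
Barber \cite{Barber} introduced imperfect contact to overcome non-existence in problems with a cooled punch; see also \cite{CD}, and \cite{ASSW} for an existence theory with Barber's heat exchange condition in a different setting. A simpler thermoforming model appears in \cite{AHR}. Fink-Humes and Rautenberg \cite{FR} have recently analysed a stationary model with two thermoelastic membranes. We know of no work after \cite{ARR} on the quasistatic problem above. Passing to the gap $\Phi-u$ is the classical reduction for the two membranes problem, due to Vergara Caffarelli (see \cite{CDS}). Our use of the maximum principle is close in spirit to the comparison principle of Caffarelli, De Silva and Savin \cite{CDS} for two membranes with different operators. The $L^1$ technique goes back to Brezis and Strauss \cite{BS} and is used under non-degeneracy in \cite{ARR}. The logarithmic estimate in Lemma \ref{lem:mp} is a known device for non-coercive equations \cite{Droniou}.

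\paragraph{Organisation of the paper.}
The stationary problem is the subject of \S\ref{sec:ell} and the quasistatic one of \S\ref{sec:par}; each section opens with its results. The tools common to both are developed in \S\ref{sec:temp}--\S\ref{sec:mech}. Appendix \ref{sec:app} contains the linear estimates that allow Lipschitz domains in every dimension.

\section{The elliptic (stationary) problem}\label{sec:ell}
We write $\norm{\cdot}{s}$ for the norm of $L^s(\Omega)$ and fix an exponent $p\ge2$ with $p>n/2$; thus $p=2$ is allowed if $n\le3$. For the stationary problem we assume
\begin{equation}\label{eq:Sdata}
f,g\in L^2(\Omega),\qquad h_1,h_2\in L^p(\Omega).
\end{equation}
A \textbf{weak solution} consists of $\theta_i\in H^1(\Omega)$, $u,\Phi\in H^1_0(\Omega)$ and a measurable $\chi$ with $0\le\chi\le\chi_{\{u=\Phi\}}$, such that \eqref{eq:S1} and \eqref{eq:S2} hold weakly and
\begin{equation}\label{eq:VI}
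u\le\Phi,\qquad\langle A_\theta u-f,u-v\rangle\le0\quad\text{for all }v\in H^1_0(\Omega)\text{ with }v\le\Phi.
\end{equation}
We shall see in \S\ref{sec:temp}--\S\ref{sec:obst} that every weak solution has $P\in L^1(\Omega)$ and $u,\Phi\in H^2_\loc(\Omega)$. In particular \eqref{eq:barber} makes sense. On $\{\delta=0\}$ the value of $\chi$ does not enter the equations, and we always normalise it there to be $\chi_{\{u=\Phi\}}$.

We say that the data are \textbf{ordered} if $\theta_1\ge\theta_2$ whenever $\theta_1,\theta_2$ solve \eqref{eq:S1} (or \eqref{eq:Q} in the quasistatic case) for some measurable $0\le\chi\le1$. By Lemma \ref{lem:temp}, condition \eqref{eq:order} is sufficient for this.

\subsection{Main results}
\begin{theorem}[\textsc{Existence}]\label{thm:Sex}
Assume \eqref{eq:Sdata}. There are a constant $K$, independent of $f$ and $g$, and a weak solution of \eqref{eq:S} such that
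\[
\chi=1\quad\text{a.e.\ on }\{P>K(\theta_2-\theta_1)^+\}.
\]
If the data are ordered, or if $a$ is constant, then there is a Barber solution.
\end{theorem}

For constant $a$, the contact set can be found without knowing the temperatures.

\begin{theorem}[\textsc{Uniqueness for a constant coefficient}]\label{thm:const}
Assume \eqref{eq:Sdata} and let $a$ be constant. Suppose that the data are ordered or that $f>ag$ a.e. Then the Barber solution is unique, and its gap $w=\Phi-u\in H^1_0(\Omega)$ solves the obstacle problem
\[
w\ge0,\qquad -a\Delta w+f-ag\ge0,\qquad w\,(-a\Delta w+f-ag)=0.
\]
A regular solution exists if and only if this Barber solution satisfies $f-ag\ge\alpha a\delta$ a.e.\ on $\{w=0\}$.
\end{theorem}

In general one cannot take $K=0$ in Theorem \ref{thm:Sex}.

\begin{theorem}[\textsc{Non-existence}]\label{thm:none}
Let $\Omega=(0,1)$, $\alpha=1$ and $b_1=b_2=0$. There are smooth $a,h_i,\theta_{i0}$ and bounded $f,g$, all independent of time, for which neither the stationary problem nor the quasistatic problem (for any $T>0$) has a Barber solution.
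\end{theorem}

\subsection{The temperature system}\label{sec:temp}
Here we treat both problems at once. Let $D=\Omega$ in the stationary case. In the quasistatic case let $D=Q$ and assume \eqref{eq:Qdata} below. Let $\mathcal L_i$ be the operator on the left of \eqref{eq:S1} or \eqref{eq:Q}, and let $\mathcal T_i$ be its inverse on $L^2(D)$ with zero Neumann and initial data. Denote by $\bar\theta_i$ the temperatures for $\chi=0$. They are bounded, by Lemma \ref{lem:heat}(iv) in the stationary case and by the maximum principle in the quasistatic case. The temperatures that correspond to a given value $q\in L^2(D)$ of $\alpha\delta\chi$ are
\[
\theta_i[q]:=\bar\theta_i+(-1)^i\alpha^{-1}b_i\mathcal T_iq,\qquad\delta[q]:=\theta_1[q]-\theta_2[q].
\]
We set $\bar\delta:=\bar\theta_1-\bar\theta_2$, $B:=\max_ib_i/c_i$, $R:=(1+2B)\norm{\bar\delta}{L^\infty(D)}$ and
\[
\mathcal C:=\{q\in L^2(D):|q|\le\alpha R\}.
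\]
The next lemma is a variant of results in \cite[\S2.2]{ARR} that needs no relation between $b_i$ and $c_i$.

\begin{lem}\label{lem:temp}
\begin{enumerate}[(i)]
\item If $(q-\hat q)(\delta[q]-\delta[\hat q])\ge0$ a.e., then $\theta_i[q]=\theta_i[\hat q]$ for $i=1,2$.
\item For each measurable $0\le\sigma\le1$, the equation $q=\alpha\sigma\delta[q]$ has exactly one solution, and it satisfies $|\delta[q]|\le R$.
\item Under \eqref{eq:order} the data are ordered.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Put $k=q-\hat q$. The energy estimate gives $\int_Dk\,\mathcal T_ik\ge c_i\int_D|\mathcal T_ik|^2$, while the hypothesis gives $\sum_ib_i\int_Dk\,\mathcal T_ik\le0$. Hence $b_i\mathcal T_ik=0$.

(ii) Uniqueness follows from (i). For $\eta_i=\theta_i-\bar\theta_i$ the system reads
\[
(\mathcal L_i+b_i\sigma)\eta_i=b_i\sigma\big(\eta_{3-i}+(-1)^i\bar\delta\big).
\]
By comparison with constants, the solution of $(\mathcal L_i+b_i\sigma)v=b_i\sigma k$ with zero data satisfies $|v|\le\frac{B}{1+B}\norm{k}{L^\infty(D)}$. Iterating on the right-hand side is therefore a contraction in $L^\infty(D)^2$, and its fixed point satisfies $|\eta_i|\le B\norm{\bar\delta}{L^\infty(D)}$.

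(iii) The iteration is $(\mathcal L_i+b_i\sigma)\theta_i^{j+1}=h_i+b_i\sigma\theta^j_{3-i}$. Starting it from $\bar\theta_i\ge0$ shows that $\theta_i\ge0$. Dividing the equations by $\kappa_i$ and subtracting, we get
\[
-\Delta\delta+\Big(\frac{c_1+b_1\sigma}{\kappa_1}+\frac{b_2\sigma}{\kappa_2}\Big)\delta=\frac{h_1}{\kappa_1}-\frac{h_2}{\kappa_2}+\Big(\frac{c_2}{\kappa_2}-\frac{c_1}{\kappa_1}\Big)\theta_2\ge0,
\]
with the extra term $\kappa_1^{-1}\partial_t\delta$ on the left in the quasistatic case. The maximum principle gives $\delta\ge0$.
\end{proof}

In particular $\alpha\delta\chi\in\mathcal C$ for every weak solution. We shall measure gradients in Morrey norms. For $0<\gamma\le1$, a function $k$ and a vector field $\bb$ on $\Omega$, let
\[
[k]_\gamma:=\sup_{x\in\mathbb R^n,\ 0<r\le1}r^{2-n-\gamma}\int_{\Omega\cap B_r(x)}|k|,\qquad\mor{\bb}{\gamma}:=\big[|\bb|^2\big]_\gamma^{1/2}.
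\]
These norms increase with $\gamma$. H\"older's inequality gives $[k]_\gamma\le C\norm kp$ for $\gamma\le2-n/p$, and $[|\bb||\bb'|]_\gamma\le\mor\bb\gamma\mor{\bb'}\gamma$. In the stationary case, Lemma \ref{lem:heat}(iv) provides $\gamma$ and $\Lambda$, independent of $f$ and $g$, such that
\begin{equation}\label{eq:LambdaS}
\mor{\grad a(\theta_1[q])}{\gamma}\le\Lambda\qquad\text{for all }q\in\mathcal C.
\end{equation}

\subsection{The contact pressure and local regularity}\label{sec:obst}
Fix $\gamma\in(0,1]$. Let $\mathcal A_\Lambda$ be the set of $\sa\in H^1(\Omega)$ with $\lambda_1\le\sa\le\lambda_2$ and $\mor{\grad\sa}\gamma\le\Lambda$. For $\sa\in\mathcal A_\Lambda$ we write $A:=-\grad\cdot(\sa\grad\,\cdot\,)$. Given $F\in H^{-1}(\Omega)$, there is a unique $w\in H^1_0(\Omega)$ with
\begin{equation}\label{eq:obst}
w\ge0,\qquad\nu:=Aw+F\ge0,\qquad\langle\nu,w\rangle=0,
\end{equation}
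and it depends continuously on $F$. If $\nu\in L^1(\Omega)\cap H^{-1}(\Omega)$, then $\langle\nu,v\rangle=\int_\Omega\nu v$ for bounded $v\in H^1_0(\Omega)$. By truncating $w$, we see that the last condition in \eqref{eq:obst} then means $\nu w=0$ a.e.

\begin{lem}\label{lem:LS}
If $F,\hat F\in L^1(\Omega)\cap H^{-1}(\Omega)$, then $0\le\nu\le F^+$ and $\norm{\nu-\hat\nu}1\le\norm{F-\hat F}1$.
\end{lem}
\begin{proof}
For data in $L^2(\Omega)$ these are the Lewy--Stampacchia inequality and the $L^1$ contraction property; see \cite[\S5:3--5:4]{Rodrigues} and \cite{BS}. In general, the Dirichlet heat semigroup gives functions $F_j=e^{\Delta/j}F\in L^2(\Omega)$ that converge to $F$ in both $L^1(\Omega)$ and $H^{-1}(\Omega)$. The corresponding $\nu_j$ converge to $\nu$ in $H^{-1}(\Omega)$ and form a Cauchy sequence in $L^1(\Omega)$. So both inequalities pass to the limit.
\end{proof}

We shall often use that $\grad v=0$ and $\Delta v=0$ a.e.\ on $\{v=0\}$ when $v\in H^2_\loc(\Omega)$.

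\begin{lem}\label{lem:reg}
Let $\sa\in\mathcal A_\Lambda$ and $f,g,q\in L^2(\Omega)$. Let $\Phi\in H^1_0(\Omega)$ solve $-\Delta\Phi=g+q$, and let $u\in H^1_0(\Omega)$ solve \eqref{eq:VI} with $A$ in place of $A_\theta$. Then $u,\Phi\in H^2_\loc(\Omega)$ and $\Delta u\in L^1(\Omega)$, and $P=f-Au$ satisfies
\begin{equation}\label{eq:Pbound}
0\le P\le|f|+\lambda_2|g+q|+|\grad\sa||\grad\Phi|.
\end{equation}
The $H^1_0(\Omega)$ norms of $u,\Phi$ are at most $C(\norm f2+\norm{g+q}2)$ with $C$ independent of $\Lambda$. Their local $H^2$ norms obey the same bound with $C$ depending on $\Lambda$. If we define
\begin{equation}\label{eq:defs}
w:=\Phi-u,\qquad\mu:=P/\sa+q,\qquad G:=f-\sa g+\grad\sa\cdot\grad\Phi,
\end{equation}
and if $qw=0$ a.e., then
\begin{equation}\label{eq:gap}
Aw+G=\sa\mu=G\chi_{\{w=0\}}.
\end{equation}
\end{lem}
\begin{proof}
The $H^1_0$ bound follows by taking $v=\Phi$ in \eqref{eq:VI}. The gap $w$ solves \eqref{eq:obst} with
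\[
F=f-A\Phi=G-\sa q\in L^1(\Omega)\cap H^{-1}(\Omega),\qquad\nu=P.
\]
Thus $Aw+G=\sa\mu$, and Lemma \ref{lem:LS} gives \eqref{eq:Pbound} and $Pw=0$. Also $-\Delta u=(f-P+\grad\sa\cdot\grad u)/\sa\in L^1(\Omega)$.

Since $\Phi\in H^2_\loc(\Omega)$, \eqref{eq:Pbound} and \eqref{eq:trace} give $Au\in L^2_\loc(\Omega)$. Take a ball $B'\subset\subset\Omega$ and $\varphi\in C_c^\infty(B')$. Again by \eqref{eq:trace},
\[
k:=A(\varphi u)=\varphi Au-2\sa\grad\varphi\cdot\grad u-\sa u\Delta\varphi-u\grad\sa\cdot\grad\varphi\in L^2(B').
\]
Mollifications $\sa_j$ of $\sa$ satisfy on $B'$ the same pointwise and Morrey bounds as $\sa$. The solutions $v_j\in H^2(B')\cap H^1_0(B')$ of $-\grad\cdot(\sa_j\grad v_j)=k$ converge to $\varphi u$ in $H^1_0(B')$. Applying \eqref{eq:trace} to an extension of $\grad v_j$, we find
\[
\norm{v_j}{H^2(B')}\le C\norm k{L^2(B')}+C\norm{\grad\sa_j\cdot\grad v_j}{L^2(B')}\le C\norm k{L^2(B')}+\tfrac12\norm{v_j}{H^2(B')}+C\norm{v_j}{H^1(B')}.
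\]
Hence $u\in H^2_\loc(\Omega)$ with the stated bound. Finally, $Aw=0$ a.e.\ on $\{w=0\}$ and $\mu=0$ a.e.\ on $\{w>0\}$, which gives \eqref{eq:gap}.
\end{proof}

\subsection{The mechanical problem at frozen temperature}\label{sec:mech}
For $0<\epsilon\le1$, $\mu\ge0$ and $d\in\mathbb R$, let
\[
\Pi_\epsilon(\mu,d):=\max\big(-\epsilon\mu,\min(d,\mu)\big)
\]
be the projection of $d$ onto $[-\epsilon\mu,\mu]$. It lies between $0$ and $d$ and is $1$-Lipschitz in $d$. Its difference quotients in $\mu$ lie in $[-\epsilon,1]$. Given $\sa\in\mathcal A_\Lambda$ and $d,f,g\in L^2(\Omega)$, we look for $u,\Phi\in H^1_0(\Omega)$ and $\mu\in L^1(\Omega)$ such that
\begin{equation}\label{eq:M}
\begin{gathered}
-\Delta\Phi=g+q,\qquad Au=f-\sa(\mu-q),\qquad q=\Pi_\epsilon(\mu,d),\\
\mu\ge0,\qquad\Phi-u\ge0,\qquad\mu(\Phi-u)=0.
\end{gathered}
\end{equation}
Here $d$ stands for $\alpha\delta$. The link with Barber's law is as follows.

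\begin{lem}\label{lem:link}
\begin{enumerate}[(i)]
\item In the setting of Lemma \ref{lem:reg}, suppose that $q=d\chi$, where $d\ge0$ and $\chi$ satisfies \eqref{eq:barber}. Then $q=\min(d,\mu)$, and $(u,\Phi,\mu)$ solves \eqref{eq:M} for every $\epsilon$.
\item Let $(u,\Phi,\mu)$ solve \eqref{eq:M}. Put $\chi=q/d$ where $d\ne0$, and $\chi=\chi_{\{u=\Phi\}}$ elsewhere. Then $u$ solves \eqref{eq:VI} for $A$, $0\le\chi\le\chi_{\{u=\Phi\}}$, and $\chi=1$ a.e.\ on $\{P>\lambda_2(1+\epsilon^{-1})d^-\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Both $P$ and $q$ are non-negative and vanish on $\{w>0\}$, so $\mu\ge0$ and $\mu w=0$. Where $P>0$ we have $q=d<\mu$. Where $P=0$ we have $q=\mu\le d$.

(ii) We have $P=\sa(\mu-q)\ge0$, and $\mu=q=P=0$ on $\{w>0\}$. This proves the first two claims. Consider a point with $P>0$ and $\chi<1$. There $w=0$, $q<\mu$ and $q\ne d$, so $d<q=-\epsilon\mu$. Hence $P=\sa(1+\epsilon)\mu\le\lambda_2(1+\epsilon^{-1})d^-$.
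\end{proof}

\begin{prop}[\textsc{Solvability and $L^1$ stability}]\label{prop:key}
For each $\Lambda$ there are $\epsilon(\Lambda)\in(0,1]$ and $C$, depending only on $\Lambda,\gamma,\lambda_1,\Omega$, with the following property. For $\epsilon=\epsilon(\Lambda)$, $\sa\in\mathcal A_\Lambda$ and $d,f,g\in L^2(\Omega)$, problem \eqref{eq:M} has exactly one solution. The solutions for two such sets of data satisfy
\begin{equation}\label{eq:key}
\norm{\mu-\hat\mu}1+\norm{q-\hat q}1+\norm{\Delta(\Phi-\hat\Phi)}1+\norm{\Delta(u-\hat u)}1\le CE,
\end{equation}
where, with $\beta:=\grad\log\sa$ and $\hat\beta:=\grad\log\hat\sa$,
\[
E:=\norm{d-\hat d}1+\norm{g-\hat g}1+\norm{f/\sa-\hat f/\hat\sa}1+\norm{(\beta-\hat\beta)\cdot\grad\hat u}1.
\]
\end{prop}
\begin{proof}
\emph{Step 1: existence, for any $\epsilon$.} Given $q\in L^2(\Omega)$ with $|q|\le|d|$, solve $-\Delta\Phi=g+q$ and define $G$ by \eqref{eq:defs}. Then $G=f-A\Phi+\sa q\in L^1(\Omega)\cap H^{-1}(\Omega)$. Solve \eqref{eq:obst} with $F=G$ and put $\mu=\nu/\sa$.

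If $q_j\rightharpoonup q$ in $L^2(\Omega)$, then $\Phi_j\to\Phi$ in $H^1_0(\Omega)$, so $G_j\to G$ in $L^1(\Omega)$. By Lemma \ref{lem:LS}, $\mu_j\to\mu$ in $L^1(\Omega)$, and dominated convergence gives $\Pi_\epsilon(\mu_j,d)\to\Pi_\epsilon(\mu,d)$ in $L^2(\Omega)$. Schauder's theorem yields a fixed point of $q\mapsto\Pi_\epsilon(\mu,d)$. For this $q$, the function $u=\Phi-w$ satisfies $Au=(f-G+\sa q)-(\sa\mu-G)$, so \eqref{eq:M} holds.

\emph{Step 2: the equations for differences.} Take any two solutions for the two sets of data. Lemmas \ref{lem:link}(ii) and \ref{lem:reg} apply to both. Put $\phi=\Phi-\hat\Phi$, $\psi=u-\hat u$ and $m=\mu-\hat\mu$. Complementarity gives
\begin{equation}\label{eq:sign}
m(\phi-\psi)=-\mu\hat w-\hat\mu w\le0.
\end{equation}
Write $\Pi_\epsilon(\mu,d)-\Pi_\epsilon(\hat\mu,d)=\tilde sm$ with a measurable $\tilde s$ taking values in $[-\epsilon,1]$, and put $s=\tilde s^+$. Then
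\[
q-\hat q=sm+e_0,\qquad0\le s\le1,\qquad|e_0|\le|d-\hat d|+\epsilon|m|.
\]
Since $-\Delta u=\beta\cdot\grad u+f/\sa-\mu+q$, we obtain
\begin{equation}\label{eq:diff}
-\Delta\phi=sm+e_1,\qquad-\Delta\psi=\beta\cdot\grad\psi-(1-s)m+e_2,
\end{equation}
where $e_1=e_0+g-\hat g$ and $e_2=e_0+f/\sa-\hat f/\hat\sa+(\beta-\hat\beta)\cdot\grad\hat u$. The function $e:=|e_1|+|e_2|$ satisfies
\begin{equation}\label{eq:e}
\norm e1\le2E+2\epsilon\norm m1.
\end{equation}

\emph{Step 3: $z:=\max(\phi,\psi)$ is a subsolution.} Define
\[
\omega=1\ \text{ on }\{\phi>\psi\},\qquad\omega=0\ \text{ on }\{\phi<\psi\},\qquad\omega=1-s\ \text{ on }\{\phi=\psi\}.
\]
For $y=\phi-\psi$, Kato's inequality \cite{Kato} states that $\Delta y^+\ge\chi_{\{y>0\}}\Delta y$ in distributions. The right-hand side equals $\omega\Delta y$, because $\Delta y=0$ a.e.\ on $\{y=0\}$. As $z=\psi+y^+$, it follows that
\[
-\Delta z\le-\omega\Delta\phi-(1-\omega)\Delta\psi\le(\omega+s-1)m+(1-\omega)\beta\cdot\grad\psi+e.
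\]
By \eqref{eq:sign}, $(\omega+s-1)m\le0$ on each of the three sets. Moreover $\grad\psi=\grad z$ a.e.\ on $\{\phi\le\psi\}$. Therefore
\[
-\Delta z-(1-\omega)\beta\cdot\grad z\le e.
\]
Since $\mor\beta\gamma\le\Lambda/\lambda_1$, Lemma \ref{lem:mp}(ii) gives $\norm{\psi^+}1\le\norm{z^+}1\le C\norm e1$. The relations \eqref{eq:sign} and \eqref{eq:diff} are unchanged if we reverse the signs of $\phi,\psi,m,e_1,e_2$. Hence
\begin{equation}\label{eq:psi}
\norm\psi1\le C\norm e1.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:diff}, $-\Delta y=m-k$ with $k=\beta\cdot\grad\psi-e_1+e_2$. Test this equation with $\max(-1,\min(jy,1))$ and let $j\to\infty$. In view of \eqref{eq:sign}, we get $\int_{\{y\ne0\}}|m|\le\int_{\{y\ne0\}}|k|$. On $\{y=0\}$ we have $m=k$ a.e. Thus
\[
\norm m1\le\norm{\beta\cdot\grad\psi}1+\norm e1.
\]
Inserting this in \eqref{eq:diff} and using Lemma \ref{lem:mp}(i) gives
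\[
\norm{\Delta\psi}1\le2\norm{\beta\cdot\grad\psi}1+2\norm e1\le\tfrac12\norm{\Delta\psi}1+C\norm\psi1+2\norm e1.
\]
Together with \eqref{eq:psi}, these inequalities yield $\norm{\Delta\psi}1+\norm m1\le C_1\norm e1$, where $C_1\ge1$ is independent of $\epsilon$. Set $\epsilon(\Lambda)=1/(4C_1)$. Then \eqref{eq:e} gives $\norm e1\le4E$, and \eqref{eq:key} follows. For equal data $E=0$, which proves uniqueness.
\end{proof}

We record a consequence. Suppose that $(\theta^j,d^j,f^j,g^j)\to(\theta,d,f,g)$ in $H^1(\Omega)\times L^2(\Omega)^3$, and that the coefficients $a(\theta^j)$ and $a(\theta)$ lie in $\mathcal A_\Lambda$. Since $a'/a$ is bounded and continuous, $\beta^j\to\beta$ in $L^2(\Omega)^n$. The functions $u^j,\Phi^j$ are bounded in $H^1_0(\Omega)$ by Lemma \ref{lem:reg}. So $E\to0$, and
\begin{equation}\label{eq:cont}
(q^j,\mu^j)\to(q,\mu)\ \text{ in }L^1(\Omega)^2,\qquad(u^j,\Phi^j)\rightharpoonup(u,\Phi)\ \text{ in }H^1_0(\Omega)^2.
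\end{equation}

\subsection{Existence and uniqueness}\label{sec:Sproof}
\begin{proof}[Proof of Theorem \ref{thm:Sex}]
Take $\Lambda$ from \eqref{eq:LambdaS} and $\epsilon=\epsilon(\Lambda)$. For $q\in\mathcal C$, solve \eqref{eq:M} with
\begin{equation}\label{eq:frozen}
\sa=a(\theta_1[q]),\qquad d=\alpha\max\big(-R,\min(\delta[q],R)\big),
\end{equation}
and put $\mathcal S(q):=\Pi_\epsilon(\mu,d)\in\mathcal C$. The operators $\mathcal T_i\colon L^2(\Omega)\to H^1(\Omega)$ are compact. By \eqref{eq:cont} and the bound $|\mathcal S(q)|\le\alpha R$, the map $\mathcal S$ sends weakly convergent sequences to sequences that converge in $L^2(\Omega)$. By Schauder's theorem it has a fixed point $q$.

Since $q$ lies between $0$ and $d$, we have $q=\alpha\sigma\delta[q]$ with $0\le\sigma\le1$. By Lemma \ref{lem:temp}(ii) the truncation in \eqref{eq:frozen} is inactive, that is, $d=\alpha\delta[q]$. Lemma \ref{lem:link}(ii) now gives the required weak solution, with $K=\alpha\lambda_2(1+\epsilon^{-1})$. For ordered data $(\theta_2-\theta_1)^+=0$, so it is a Barber solution.

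Now let $a$ be constant. Solve \eqref{eq:obst} once and for all with $F=f-ag$, put $\mu=\nu/a$, and use instead the map
\[
\mathcal S(q):=\chi_{\{w=0\}}\min(d,\mu),
\]
with $d$ as in \eqref{eq:frozen}. This expression is Lipschitz in $d$ and lies between $0$ and $d$. As before there is a fixed point, and $d=\alpha\delta[q]$. Solve $-\Delta\Phi=g+q$, put $u=\Phi-w$, and define $\chi$ as in Lemma \ref{lem:link}(ii). Then $P=a(\mu-q)\ge0$, and $P=\chi=0$ on $\{w>0\}$. Where $P>0$ we have $w=0$ and $q=d$, so $\chi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
Take a Barber solution, and put $d=\alpha\delta$ and $q=d\chi$. Here $G=f-ag$. We have $\mu\ge0$: this follows from Lemma \ref{lem:link}(i) if the data are ordered, and from \eqref{eq:gap} if $f>ag$. By \eqref{eq:gap}, $w$ solves \eqref{eq:obst} with $F=f-ag$ and $\nu=a\mu$. So $w$ and $\mu$ are the same for all Barber solutions.

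On $\{w=0\}$ we have $q=\min(d,\mu)$. For $d\ge0$ this is the pointwise argument of Lemma \ref{lem:link}(i). The case $d<0$ occurs only under the hypothesis $f>ag$; then $\mu>0\ge q$, so $P>0$ and $q=d$. Thus $q=\chi_{\{w=0\}}\min(\alpha\delta,\mu)$ is a non-decreasing function of $\delta$. By Lemma \ref{lem:temp}(i) the temperatures are unique, and hence so are $q,\Phi,u,\chi$.

A regular solution must coincide with this Barber solution. The latter is regular exactly when $d\le\mu=f/a-g$ a.e.\ on $\{w=0\}$.
\end{proof}

\subsection{Non-existence}
\begin{proof}[Proof of Theorem \ref{thm:none}]
Let $\theta_1(x)=(3-\cos\pi x)/2$ and $\theta_2=\theta_1+1$, and set $h_i=-\kappa_i\theta_i''+c_i\theta_i$ and $\theta_{i0}=\theta_i$. Since $b_i=0$, these are the temperatures of every solution of either problem. A quasistatic Barber solution is then a stationary one at almost every time, so it suffices to exclude the latter. Choose $a$ with $a(s)=s$ on $[1,2]$. Then $\sa=\theta_1$, so that $1\le\sa\le2$ and $0<\sa'<2$ in $(0,1)$.

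Let $\eta\in(0,1/2)$ be small. Let $Z\subset[0,1]$ be a compact nowhere dense set with $0,1\in Z$ and $|Z|\ge1-\eta$. We call the components of $(0,1)\setminus Z$ \emph{holes}. Define $w_0\in W^{2,\infty}(0,1)$ by requiring $w_0=w_0'=0$ on $Z$, $w_0''=12$ on the two outer quarters of each hole, and $w_0''=-12$ on its middle half. Then $w_0\ge0$ and $|w_0'|\le3$. The function $f_0:=(\sa w_0')'$ vanishes a.e.\ on $Z$, and $|f_0|\ge6$ a.e.\ in the holes. We take
\[
g=\eta\chi_Z,\qquad f=f_0+\sa g.
\]

Suppose that there is a Barber solution. Put $\psi=\Phi'$, $z=w-w_0$ and $\nu=\sa\mu$. By \eqref{eq:S2} and \eqref{eq:gap},
\[
\psi'=\chi-\eta\chi_Z,\qquad\int_0^1\psi=0,\qquad(\sa z')'=\sa'\psi-\nu,\qquad\nu=P-\sa\chi=(f_0+\sa'\psi)\chi_{\{w=0\}}.
\]
In particular $|\psi|\le1$, $z\in W^{2,\infty}(0,1)$ and $z(0)=z(1)=0$. In the holes $|f_0+\sa'\psi|\ge4$, whereas $\nu\ge-2$. Hence
\begin{equation}\label{eq:holes}
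\nu\ge4\chi\ge0\ \text{ a.e.\ in the holes},\qquad\nu=\chi=0\ \text{ a.e.\ on }\{z>0\}.
\end{equation}

\emph{Step 1: $\psi>0$ on $\{z<0\}$.} A component $(s,t)$ of $\{z<0\}$ lies in a hole, because $z=w\ge0$ on $Z$. So $\psi$ is non-decreasing on it. If $\psi(t)\le0$, then $(\sa z')'\le0$ on $(s,t)$, which is incompatible with $z<0$ and $z(s)=z(t)=0$. Thus $\psi(t)>0$. Since $z'(s)\le0\le z'(t)$, we have
\[
\psi(t)-\psi(s)=\int_s^t\chi\le\frac14\int_s^t\nu\le\frac14\int_s^t\sa'\psi\le\frac12\psi(t),
\]
and so $\psi(s)>0$.

\emph{Step 2: $\{\psi<0\}$ is empty or an interval $(x_0,1)$, and $z>0$ on it.} Let $(s,t)$ be a component of $\{\psi<0\}$. By Step 1, $z\ge0$ there. On $(s,t)$, the function $(\sa z')'$ vanishes a.e.\ where $z=0$. By \eqref{eq:holes} it is negative a.e.\ where $z>0$ and a.e.\ in the holes. The holes are dense, so $\sa z'$ is strictly decreasing on $(s,t)$. Consequently $z$ has no zero in $(s,t)$. Then $\chi=0$ and $\psi'\le0$ there, so $\psi(t)<0$, which forces $t=1$.

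\emph{Step 3: $\psi\ne0$ a.e.\ on $Z$.} At almost every point of $Z\cap\{\psi=0\}$ we have $\psi'=0$ and $\nu=0$. Hence $\chi=\eta<1$ and $P=\sa\eta>0$ there. By \eqref{eq:barber} this set is null. Since $\psi$ has mean zero, it follows that $\{\psi<0\}=(x_0,1)$ with $0<x_0<1$.

\emph{Step 4: the contradiction.} Let $(x_1,1)$ be the component of $\{z>0\}$ that contains $(x_0,1)$. On any other component we would have $(\sa z')'=\sa'\psi\ge0$ with zero boundary values, which is impossible. So $w=0$ on $Z\cap(0,x_1)$. Almost everywhere on that set $P\ge\nu=\sa'\psi>0$, and therefore $\chi=1$.

From $\psi(1)<0\le\psi(0)$ we get $\int_0^1\chi<\eta$. Hence $x_1\le2\eta$ and $|\psi|\le\int_0^1|\psi'|\le2\eta$. On $(x_1,1)$ we have $\chi=0$, so $\psi(x)=\psi(1)+\eta(1-x)+O(\eta^2)$. The condition $\int_0^1\psi=0$ now gives
\[
\psi(x)=\eta\big(\tfrac12-x\big)+O(\eta^2)\quad\text{on }(x_1,1),
\]
with absolute implied constants. Put $Y(x)=\int_x^1\sa^{-1}$. We integrate $(\sa z')'=\sa'\psi$ twice, using $z(x_1)=0$ and $z'(x_1)\ge0$, and obtain
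\[
0=z(1)\ge\int_{x_1}^1\sa'\psi Y=\eta I+O(\eta^2),\qquad I:=\int_0^1\sa'(x)\big(\tfrac12-x\big)Y(x)\,dx.
\]
Since $\sa'(x)=\sa'(1-x)$ and $Y$ is strictly decreasing, $I>0$. This is a contradiction for small $\eta$.
\end{proof}

\section{The quasistatic (evolutionary) problem}\label{sec:par}
In this section we assume
\begin{equation}\label{eq:Qdata}
f,g\in L^\infty(0,T;L^2(\Omega)),\qquad h_i\in L^2(Q)\cap L^1(0,T;L^\infty(\Omega)),\qquad\theta_{i0}\in H^1(\Omega)\cap L^\infty(\Omega).
\end{equation}
These conditions are implied by the hypotheses of \cite[Theorem 3.1]{ARR}. A \textbf{weak solution} consists of
\[
\theta_i\in H^1(0,T;L^2(\Omega))\cap C^0([0,T];H^1(\Omega)),\qquad u,\Phi\in L^\infty(0,T;H^1_0(\Omega))
\]
and a measurable $\chi$ with $0\le\chi\le\chi_{\{u=\Phi\}}$, such that \eqref{eq:Q} holds weakly and \eqref{eq:S2} and \eqref{eq:VI} hold for a.e.\ $t$. Regular and Barber solutions are defined as before.

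\subsection{Main results on the evolutionary problem}
Some of the statements use the additional regularity
\begin{equation}\label{eq:Lip}
h_1\in L^\infty(Q),\qquad\theta_{10}\in C^{0,1}(\bar\Omega).
\end{equation}

\begin{theorem}[\textsc{Existence}]\label{thm:Qex}
Assume \eqref{eq:Qdata}.
\begin{enumerate}[(i)]
\item There are a measurable function $K\colon(0,T)\to(0,\infty)$, independent of $f$ and $g$, and a weak solution such that $\chi=1$ a.e.\ on $\{P>K(t)(\theta_2-\theta_1)^+\}$. Under \eqref{eq:Lip}, $K$ can be taken constant.
\item If the data are ordered, in particular if \eqref{eq:order} holds, then there is a Barber solution.
\item If $a$ is constant, then there is a Barber solution, and Theorem \ref{thm:const} holds for the quasistatic problem as well.
\end{enumerate}
Every weak solution satisfies $\theta_i\in L^2(0,T;H^2_\loc(\Omega))$ and, for a.e.\ $t$, $P(t)\in L^1(\Omega)$ and $u(t),\Phi(t)\in H^2_\loc(\Omega)$. If \eqref{eq:Lip} holds or $a$ is constant, then $u,\Phi\in L^\infty(0,T;H^2_\loc(\Omega))$.
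\end{theorem}

\begin{theorem}[\textsc{Uniqueness and continuous dependence}]\label{thm:Quniq}
Assume \eqref{eq:Qdata} and \eqref{eq:Lip}. Let $a'$ be locally Lipschitz and let $f,g\in L^\infty(0,T;L^p(\Omega))$. Two Barber solutions with $\theta_1\ge\theta_2$ and $\hat\theta_1\ge\hat\theta_2$, corresponding to two such sets of data $(f,g,h_i,\theta_{i0})$ and $(\hat f,\hat g,\hat h_i,\hat\theta_{i0})$, satisfy
\begin{equation}\label{eq:dep}
\begin{aligned}
&\sum_i\norm{\theta_i-\hat\theta_i}{L^\infty(0,T;L^1(\Omega))}+\norm{\delta\chi-\hat\delta\hat\chi}{L^1(Q)}+\norm{\Delta(\Phi-\hat\Phi)}{L^1(Q)}+\norm{\Delta(u-\hat u)}{L^1(Q)}\\
&\qquad\le C\Big(\norm{f-\hat f}{L^1(Q)}+\norm{g-\hat g}{L^1(Q)}+\sum_i\big(\norm{h_i-\hat h_i}{L^1(Q)}+\norm{\theta_{i0}-\hat\theta_{i0}}1\big)\Big).
\end{aligned}
\end{equation}
The constant is uniform for data that are bounded in the stated spaces.

In particular, for ordered data there is exactly one Barber solution. With $G=f-a(\theta_1)g+\grad a(\theta_1)\cdot\grad\Phi$, it satisfies
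\begin{equation}\label{eq:chi}
\chi=\min\Big(1,\frac{G}{\alpha a(\theta_1)\delta}\Big)\quad\text{a.e.\ on }\{u=\Phi\}\cap\{\delta>0\}.
\end{equation}
A regular solution then exists if and only if $G\ge\alpha a(\theta_1)\delta$ a.e.\ on $\{u=\Phi\}$, and in that case it is unique.
\end{theorem}

The last result needs no ordering of the temperatures.

\begin{theorem}[\textsc{Regular solutions}]\label{thm:Qreg}
Let $a$ and the data be as regular as in Theorem \ref{thm:Quniq}. Suppose also that $\Omega$ is of class $C^2$, $g\in L^\infty(Q)$, $\theta_{10}\in C^2(\bar\Omega)$ and $\partial_n\theta_{10}=0$. There is a constant $f_*$, independent of $f$, such that if $|f|\ge f_*$ a.e.\ in $Q$, then there is exactly one Barber solution, and it is regular.
\end{theorem}

\subsection{Existence}\label{sec:Qex}
Let $S_i(t)=e^{t(\kappa_i\Delta-c_i)}$ be the Neumann semigroups. For $q\in\mathcal C$, Duhamel's formula and Lemma \ref{lem:heat}(iii) give, for some $\gamma>0$,
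\[
\mor{\grad a(\theta_1[q](t))}{\gamma}\le C\norm{a'}{L^\infty(\mathbb R)}\Big(t^{-3/4}\norm{\theta_{10}}\infty+\int_0^t(t-s)^{-3/4}\big(\norm{h_1(s)}\infty+b_1R\big)\,ds\Big).
\]
The right-hand side is integrable in $t$ and does not depend on $q,f,g$. So there is a measurable function $\Lambda\colon(0,T)\to\mathbb N$, independent of $f$ and $g$, such that for every $q\in\mathcal C$
\begin{equation}\label{eq:LambdaQ}
a(\theta_1[q](t))\in\mathcal A_{\Lambda(t)}\quad\text{for a.e.\ }t.
\end{equation}
We take $\Lambda$ constant if $a$ is constant. We do the same under \eqref{eq:Lip}, which is possible by Lemma \ref{lem:heat}(v).

\begin{proof}[Proof of Theorem \ref{thm:Qex}]
Every weak solution has $\alpha\delta\chi\in\mathcal C$ and $\Delta\theta_i\in L^2(Q)$. The regularity statements thus follow from \eqref{eq:LambdaQ}, Lemma \ref{lem:reg} and interior regularity for the Laplacian.

Given $q\in\mathcal C$, we solve \eqref{eq:M} for a.e.\ $t$ with $\epsilon=\epsilon(\Lambda(t))$, the loads $f(t),g(t)$, and the functions $\sa(t),d(t)$ from \eqref{eq:frozen}. On each level set of $\Lambda$, the solution is the composition of a measurable function of $t$ with a map that is continuous in the sense of \eqref{eq:cont}. It is therefore measurable in $t$; for $u$ and $\Phi$ we use that weak and strong measurability agree in $H^1_0(\Omega)$. Thus $\mathcal S(q):=\Pi_\epsilon(\mu,d)$ defines a map $\mathcal S\colon\mathcal C\to\mathcal C$.

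The operator $\mathcal T_i$ is bounded from $L^2(Q)$ to $H^1(Q)$, hence compact on $L^2(Q)$. The energy inequality $\kappa_i\int_Q|\grad\mathcal T_ik|^2\le\int_Qk\,\mathcal T_ik$ shows that it is also compact into $L^2(0,T;H^1(\Omega))$. Let $q_j\rightharpoonup q$ in $\mathcal C$. Every subsequence has a further subsequence along which $\theta_i[q_j](t)\to\theta_i[q](t)$ in $H^1(\Omega)$ for a.e.\ $t$. By \eqref{eq:cont}, along that subsequence $\mathcal S(q_j)(t)\to\mathcal S(q)(t)$ in $L^1(\Omega)$ for a.e.\ $t$. Since $|\mathcal S(q_j)|\le\alpha R$, we conclude that $\mathcal S(q_j)\to\mathcal S(q)$ in $L^2(Q)$.

Schauder's theorem gives a fixed point. As in \S\ref{sec:Sproof}, Lemma \ref{lem:temp}(ii) shows that $d=\alpha\delta[q]$. The temperatures lie in the required spaces by $L^2$ regularity for the heat equation, and $u,\Phi$ do by Lemma \ref{lem:reg}. Lemma \ref{lem:link}(ii) gives (i) with $K(t)=\alpha\lambda_2\big(1+\epsilon(\Lambda(t))^{-1}\big)$, and (ii) follows at once.

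For (iii), solve \eqref{eq:obst} with $F=f(t)-ag(t)$ for a.e.\ $t$. The functions $w$ and $\mu=\nu/a$ are measurable in $t$, because they depend continuously on $F$. The two arguments for constant $a$ in \S\ref{sec:Sproof} involve the temperatures only through Lemma \ref{lem:temp} and the compactness of $\mathcal T_i$ on $L^2(D)$. They therefore apply with $D=Q$.
\end{proof}

\subsection{Uniqueness}
\begin{prop}[\textsc{$L^1$-continuous dependence}]\label{prop:dep}
Let $a$ and two sets of data be as regular as in Theorem \ref{thm:Quniq}, and let $\Lambda$ be a constant for which \eqref{eq:LambdaQ} holds for both. Suppose that two corresponding weak solutions solve \eqref{eq:M} for a.e.\ $t$, with $\epsilon=\epsilon(\Lambda)$, $\sa=a(\theta_1)$, $d=\alpha\delta$ and $q=d\chi$. Then \eqref{eq:dep} holds.
\end{prop}
\begin{proof}
We first bound the second solution, uniformly in $t$, decreasing the Morrey exponent $\gamma$ when necessary. By \S\ref{sec:Qex}, $\mor{\grad\hat\theta_1(t)}\gamma\le C$. Since $\Delta\hat\Phi(t)$ is bounded in $L^p(\Omega)$, Lemma \ref{lem:heat}(iv) gives $\mor{\grad\hat\Phi(t)}\gamma\le C$. By \eqref{eq:Pbound}, $[\hat f(t)-\hat P(t)]_\gamma\le C$. A second application of Lemma \ref{lem:heat}(iv), now to $A_{\hat\theta}\hat u=\hat f-\hat P$, yields
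\[
\mor{\grad\hat u(t)}\gamma+[V(t)]_\gamma\le C,\qquad\text{where }V:=1+|\hat f|+|\grad\hat\theta_1||\grad\hat u|.
\]

Put $\eta_i=\theta_i-\hat\theta_i$. The temperatures are bounded and $a'/a$ is locally Lipschitz, so
\[
|\beta-\hat\beta|\le C|\grad\eta_1|+C|\eta_1||\grad\hat\theta_1|.
\]
Let $J(t)$ be the left-hand side of \eqref{eq:key} at time $t$. By that estimate $J$ is bounded, and
\begin{equation}\label{eq:J}
J\le C\big(\norm{\eta_2}1+\norm{V\eta_1}1+\norm{\,|\grad\hat u||\grad\eta_1|\,}1+\norm{f-\hat f}1+\norm{g-\hat g}1\big).
\end{equation}
On the other hand,
\begin{equation}\label{eq:duhamel}
\eta_i(t)=S_i(t)\eta_i(0)+\int_0^tS_i(t-s)\big(h_i-\hat h_i+(-1)^i\alpha^{-1}b_i(q-\hat q)\big)(s)\,ds.
\end{equation}
We insert \eqref{eq:duhamel} in \eqref{eq:J} and apply Lemma \ref{lem:heat}(i) and (ii) with the weights $V(t)$ and $\grad\hat u(t)$. This gives
\[
J(t)\le CN(t)+C\int_0^t(t-s)^{\gamma/4-1}J(s)\,ds,
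\]
where
\[
N(t):=\norm{(f-\hat f)(t)}1+\norm{(g-\hat g)(t)}1+\sum_i\Big(t^{\gamma/4-1}\norm{\eta_i(0)}1+\int_0^t(t-s)^{\gamma/4-1}\norm{(h_i-\hat h_i)(s)}1\,ds\Big).
\]
Multiply by $e^{-\ell t}$ and integrate over $(0,T)$. The convolution term contributes at most $C\ell^{-\gamma/4}\int_0^Te^{-\ell t}J$, which can be absorbed when $\ell$ is large. Hence $\int_0^TJ\le C\int_0^TN$, and this is bounded by the right-hand side of \eqref{eq:dep}. The bound on $\norm{\eta_i(t)}1$ follows from \eqref{eq:duhamel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Quniq}]
By Lemma \ref{lem:link}(i), a Barber solution with $\delta\ge0$ solves \eqref{eq:M} for every $\epsilon$ at a.e.\ time. So Proposition \ref{prop:dep} gives \eqref{eq:dep}. For ordered data every weak solution has $\delta\ge0$. Then \eqref{eq:dep} and the normalisation of $\chi$ give uniqueness, and Theorem \ref{thm:Qex} gives existence.

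On the contact set we have $\alpha\delta\chi=\min(\alpha\delta,\mu)$ and, by \eqref{eq:gap}, $G=a(\theta_1)\mu\ge0$. This proves \eqref{eq:chi}. Since a regular solution must be the unique Barber solution, the last claim follows.
\end{proof}

\subsection{Identification of the characteristic function for large loads}
\begin{proof}[Proof of Theorem \ref{thm:Qreg}]
For any weak solution, the right-hand sides of the equations for $\theta_1$ and $\Phi$ are bounded independently of $f$. Fix $s>n+2$. The elliptic and parabolic $L^s$ estimates \cite[\S9.6]{GT}, \cite[Ch.~IV, \S9]{LSU} bound $\Phi(t)$ in $W^{2,s}(\Omega)$ and $\theta_1$ in $W^{2,1}_s(Q)$. So both spatial gradients are bounded, and $|G-f|\le\Gamma$ with $\Gamma$ independent of $f$. Let $\Lambda$ be the constant in \eqref{eq:LambdaQ}, let $\epsilon=\epsilon(\Lambda)$, and put
\[
f_*:=\Gamma+\lambda_2\alpha R/\epsilon+1.
\]

Let $|f|\ge f_*$. On the contact set of a weak solution, \eqref{eq:gap} gives $|\mu|>\alpha R/\epsilon\ge\alpha R$, while $\mu\ge q\ge-\alpha R$. Hence $\mu>\alpha R/\epsilon$ there. It follows that
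\[
P>0\quad\text{and}\quad\Pi_\epsilon(\mu,\alpha\delta)=\alpha\delta\qquad\text{a.e.\ on }\{u=\Phi\},
\]
whereas $\mu=q=0$ off the contact set. So the solution constructed in \S\ref{sec:Qex} is regular. Moreover, every Barber solution is regular and solves \eqref{eq:M} at a.e.\ time. Proposition \ref{prop:dep} gives uniqueness.
\end{proof}

\subsection{Remarks on the hypotheses}\label{sec:examples}
The following examples work in any domain. Let $\kappa_i=c_i=b_i=\alpha=1$, and let $U\in H^1_0(\Omega)$ be the positive solution of $-\Delta U=1$. If the data and $\chi$ do not depend on $x$, then neither do the temperatures, and
\[
\Phi=(g+\delta\chi)U,\qquad u=\min\big(f/a(\theta_1),\,g+\delta\chi\big)U.
\]
\begin{enumerate}[(i)]
\item \emph{Regular solutions need not exist, even for ordered data and constant $a$.} Take $a=1$, $f=3/4$, $g=0$, $h_1=3$, $h_2=0$, $\theta_{10}=9/4$ and $\theta_{20}=3/4$. Then $\theta_i=\theta_{i0}$, $\chi=1/2$ and $u=\Phi=\frac34U$ form a Barber solution of both problems, with $P=0$. By Theorems \ref{thm:const} and \ref{thm:Qex}(iii) it is the only one, so neither problem has a regular solution.

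\item \emph{Uniqueness can fail when the mould is hotter.} Take $a=1$, $f=-1/2$, $g=0$, $h_1=0$, $h_2=3$, $\theta_{10}=0$ and $\theta_{20}=1$. Let $\chi\colon(0,T)\to\{0,1\}$ be any measurable function. Then $\delta'+(1+2\chi)\delta=-3$ and $\delta(0)=-1$, so $\delta\le-1$. Hence $u=\Phi$ when $\chi=1$, and $u=-U/2<0=\Phi$ when $\chi=0$. Every such $\chi$ gives a regular solution.

\item \emph{Theorem \ref{thm:Quniq} has no stationary counterpart.} Take $f=-4$, $g=-3$, $h_1=3$, $h_2=0$, and a smooth $a$ with $a(2)=4$ and $a(3)=1$. The data are ordered. Yet
\[
(\theta_1,\theta_2,u,\Phi,\chi)=(3,0,-4U,-3U,0)\qquad\text{and}\qquad(2,1,-2U,-2U,1)
\]
are both regular stationary solutions.
\end{enumerate}
We do not know whether uniqueness for ordered data holds under \eqref{eq:Qdata} alone when $a$ is not constant. Also, the example in Theorem \ref{thm:none} is one-dimensional and has $b_1=b_2=0$ and discontinuous loads; we do not know whether non-existence can occur with smooth loads.

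\appendix
\section{Linear estimates in Lipschitz domains}\label{sec:app}
Let $L$ be either $-\grad\cdot(\sa\grad\,\cdot\,)$ with Dirichlet conditions and a measurable $\sa$ between two positive constants, or $-\kappa_i\Delta$ with Neumann conditions. Let $0<t\le T_0:=\max(1,T)$. We use two classical facts, whose constants depend only on $\Omega$, $T_0$ and the ellipticity bounds.

First, the kernel $H_t$ of $e^{-tL}$ is symmetric and non-negative, and it satisfies the Gaussian bounds \cite[\S3.2]{Davies}, \cite[Ch.~6]{Ouhabaz}
\begin{equation}\label{eq:gauss}
H_t(x,y)+t|\partial_tH_t(x,y)|\le Ct^{-n/2}e^{-c|x-y|^2/t}.
\end{equation}
Second, there is $\rho\in(0,1)$ such that, for $v$ in the domain of $L$,
\begin{equation}\label{eq:holder}
\norm v{C^{0,\rho}(\bar\Omega)}\le C(\norm v\infty+\norm{Lv}\infty);
\end{equation}
see \cite[Theorem 8.29]{GT} and \cite[Proposition 3.6]{Nittka}. For $n=1$ this is elementary.

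We also need a representation formula. Let $v$ belong to the form domain of $L$, and suppose that $(L+c_0)v=k\in L^1(\Omega)$ weakly, with $c_0\ge0$. Testing with the bounded functions $e^{-t(L+c_0)}\xi$, $\xi\in L^\infty(\Omega)$, and integrating in $t$ gives
\begin{equation}\label{eq:repr}
v=e^{-\tau(L+c_0)}v+\int_0^\tau e^{-t(L+c_0)}k\,dt\qquad(\tau>0).
\end{equation}

\begin{lem}\label{lem:heat}
Let $0<\gamma\le1$ and $\gamma'=\rho\gamma/2$. Then:
\begin{enumerate}[(i)]
\item $\norm{e^{-tL}k}\infty+t\norm{Le^{-tL}k}\infty\le Ct^{\gamma/2-1}[k]_\gamma$ and $\norm{k\,e^{-tL}\xi}1\le Ct^{\gamma/2-1}[k]_\gamma\norm\xi1$;
\item $\norm{\,|\bb||\grad e^{-tL}\xi|\,}1\le Ct^{\gamma/4-1}\mor\bb\gamma\norm\xi1$;
\item $\mor{\grad e^{-tL}k}{\gamma'}\le Ct^{\gamma/4-1}[k]_\gamma$;
\item for $v$ and $k$ as in \eqref{eq:repr}, $\norm v\infty+\mor{\grad v}{\gamma'}\le C([k]_\gamma+\norm v1)$;
\item in the Neumann case, $\mor{\grad e^{-tL}v_0}\rho\le C\norm{v_0}{C^{0,1}(\bar\Omega)}$.
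\end{enumerate}
\end{lem}
\begin{proof}
Cover $\mathbb R^n$ by balls $B^j$ of radius $\sqrt t$ whose centres $x_j$ form a lattice of mesh $\sqrt{t/n}$. Then $\sum_je^{-c|x_j-y|^2/t}\le C$ for all $y$.

(i) Summing over the $B^j$ gives $\int_\Omega|k(y)|e^{-c|x-y|^2/t}\,dy\le Ct^{(n-2+\gamma)/2}[k]_\gamma$. Both estimates now follow from \eqref{eq:gauss}.

For the other parts we use Caccioppoli's inequality. Let $\varphi$ be a cut-off function between concentric balls $B_r$ and $B_{2r}$. Let $v_*$ be a Lipschitz function, taken to be $0$ in the Dirichlet case if $B_{2r}$ meets $\partial\Omega$. Testing $Lv$ with $\varphi^2(v-v_*)$ gives
\begin{equation}\label{eq:cacc}
\int_{\Omega\cap B_r}|\grad v|^2\le C\int_{\Omega\cap B_{2r}}\big(r^{-2}|v-v_*|^2+|v-v_*||Lv|+|\grad v_*|^2\big).
\end{equation}

(ii) For $v=e^{-tL}\xi$, we use \eqref{eq:gauss} and \eqref{eq:cacc} with $v_*=0$ to get
\[
\norm{\grad v}{L^2(\Omega\cap B^j)}\le Ct^{(n-2)/4-n/2}\int_\Omega e^{-c'|x_j-y|^2/t}|\xi(y)|\,dy.
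\]
Multiply by $\norm\bb{L^2(\Omega\cap B^j)}\le Ct^{(n-2+\gamma)/4}\mor\bb\gamma$ and sum over $j$.

(iii) Let $[k]_\gamma=1$, $v=e^{-tL}k$ and $r\le1$. The Morrey norm is translation invariant, so \eqref{eq:gauss} gives $[Lv]_\gamma\le C/t$. Let $v_*$ be the value of $v$ at a point of $\bar\Omega\cap B_{2r}$, chosen on $\partial\Omega$ if possible. By (i) and \eqref{eq:holder}, on $\Omega\cap B_{2r}$ we have
\[
|v-v_*|\le Ct^{\gamma/2-1}\min(1,r^\rho/t)\le Ct^{\gamma/4-1}r^{\rho\gamma/4}.
\]
We use the last bound in the first term of \eqref{eq:cacc}, and $|v-v_*|\le Ct^{\gamma/2-1}$ in the second. The right-hand side of \eqref{eq:cacc} is then at most $Ct^{\gamma/2-2}(r^{n-2+\gamma'}+r^{n-2+\gamma})$.

(iv) Apply (i) and (iii) to \eqref{eq:repr} with $\tau=1$. For the first term, write $e^{-L}v=e^{-L/2}(e^{-L/2}v)$ and note that $\norm{e^{-L/2}v}\infty\le C\norm v1$.

(v) Let $\norm{v_0}{C^{0,1}(\bar\Omega)}=1$ and $v=e^{-tL}v_0$. Since $\int_\Omega H_t(x,y)\,dy=1$, \eqref{eq:gauss} gives $|v-v_0|\le C\sqrt t$ and $|Lv|\le C/\sqrt t$. If $r\ge\sqrt t$, then \eqref{eq:cacc} with $v_*=v_0$ gives the bound $Cr^n$. If $r<\sqrt t$, take a constant $v_*$ as in (iii). By these estimates and \eqref{eq:holder}, $|v-v_*|\le C\min(\sqrt t,r^\rho/\sqrt t)$. Hence $|v-v_*|^2\le Cr^\rho$ and $|v-v_*||Lv|\le C$, and \eqref{eq:cacc} gives the bound $Cr^{n-2+\rho}$.
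\end{proof}

Extend $\bb$ by zero. The argument for (i), applied to the heat kernel of $\mathbb R^n$, shows that $(\ell-\Delta)^{-1}|\bb|^2\le C\ell^{-\gamma/2}\mor\bb\gamma^2$ pointwise for $\ell\ge1$. By Schur's test, the same quantity bounds the norm of the operator $|\bb|(\ell-\Delta)^{-1}|\bb|$ on $L^2(\mathbb R^n)$. This gives the standard form bound
\begin{equation}\label{eq:trace}
\int_\Omega|\bb|^2v^2\le C\ell^{-\gamma/2}\mor\bb\gamma^2\int_{\mathbb R^n}\big(|\grad v|^2+\ell v^2\big)\qquad\text{for }v\in H^1(\mathbb R^n),\ \ell\ge1.
\end{equation}

\begin{lem}\label{lem:mp}
Let $\mor\bb\gamma\le M$. There is $C=C(\Omega,\gamma,M)$ such that the following hold.
\begin{enumerate}[(i)]
\item If $\psi\in H^1_0(\Omega)$ and $\Delta\psi\in L^1(\Omega)$, then $\norm{\bb\cdot\grad\psi}1\le\frac14\norm{\Delta\psi}1+C\norm\psi1$.
\item If $z\in H^1_0(\Omega)$, $e\in L^1(\Omega)$ and $-\Delta z-\bb\cdot\grad z\le e$ in distributions, then $\norm{z^+}1\le C\norm e1$.
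\end{enumerate}
\end{lem}
\begin{proof}
Here $L=-\Delta$ with Dirichlet conditions.

(i) By \eqref{eq:repr} and Lemma \ref{lem:heat}(ii), the left-hand side is at most $CM(\tau^{\gamma/4}\norm{\Delta\psi}1+\tau^{\gamma/4-1}\norm\psi1)$. Take $\tau$ small.

(ii) We may assume that $\bb$ is bounded. Indeed, replacing $\bb$ by $\bb\chi_{\{|\bb|\le j\}}$ changes $e$ by a term that tends to $0$ in $L^1(\Omega)$. For bounded $\bb$, the operator $-\Delta-\bb\cdot\grad\colon H^1_0(\Omega)\to H^{-1}(\Omega)$ is an isomorphism with a positivity preserving inverse \cite[Theorems 8.1 and 8.3]{GT}. The same is then true of its adjoint. So there is $0\le\zeta\in H^1_0(\Omega)$ with
\begin{equation}\label{eq:adj}
\int_\Omega\big(\grad\zeta\cdot\grad v-\zeta\,\bb\cdot\grad v\big)=\int_{\{z>0\}}v\qquad\text{for all }v\in H^1_0(\Omega).
\end{equation}
By \cite[Theorem 8.15]{GT}, $\zeta$ is bounded, so it is an admissible test function in the inequality for $z$. Taking $v=z$ in \eqref{eq:adj}, we get $\norm{z^+}1\le\norm\zeta\infty\norm e1$. It remains to bound $\norm\zeta\infty$ in terms of $M$.

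The choice $v=\zeta/(1+\zeta)$ gives $\norm{\grad\log(1+\zeta)}2^2\le\norm\bb2\norm{\grad\log(1+\zeta)}2+|\Omega|$. By Poincar\'e's inequality,
\[
|\{\zeta>\ell\}|\le C/\log^2(1+\ell)\qquad(\ell>0).
\]
Next let $\xi\in L^2(\Omega)$ with $\norm\xi1\le1$, and take $v=\int_0^\tau e^{t\Delta}\xi\,dt$, so that $-\Delta v=\xi-e^{\tau\Delta}\xi$. By \eqref{eq:adj}, \eqref{eq:gauss} and Lemma \ref{lem:heat}(ii),
\[
\int_\Omega\zeta\xi\le C\tau^{-n/2}\norm\zeta1+CM\tau^{\gamma/4}\norm\zeta\infty+\tau.
\]
Fix $\tau$ with $CM\tau^{\gamma/4}\le1/2$ and take the supremum over $\xi$. This gives
\[
\norm\zeta\infty\le C(1+\norm\zeta1)\le C\big(1+\ell|\Omega|+|\{\zeta>\ell\}|\,\norm\zeta\infty\big).
\]
For a large $\ell$ that depends only on $\Omega,\gamma,M$, the last term can be absorbed.
\end{proof}

\end{document}
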